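\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Maximin Fairness with Gross Substitutes and Mixed Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximin share (MMS) fairness when valuations for indivisible goods are gross substitutes, a class that contains additive, assignment and weighted matroid rank valuations.
For additive valuations, the best MMS guarantee was recently shown to tend to $1$ as the number $n$ of agents grows.
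For gross substitutes it is at most $2/3$ for arbitrarily large $n$, and only constant-factor guarantees were known.
We show that this obstacle concerns a vanishing fraction of the agents: all but $o(n)$ agents can always receive $1-o(1)$ of their maximin shares.
Consequently, with mixed divisible and indivisible goods, a cake worth $o(n)$ shares lifts the guarantee to $1-o(1)$ for \emph{every} agent.
Without cake, every agent can receive $1-o(1)$ of her share up to one good, or $1-o(1)$ of her $1$-out-of-$(1+o(1))n$ share.
When bundles have bounded size, the latter share can be given in full.
The general guarantees all fail for submodular valuations.
\end{abstract}

\section{Introduction}

How much can each participant be promised when goods are divided among agents with different preferences?
For indivisible goods, the standard benchmark is the \emph{maximin share (MMS)} of Budish~\cite{Budish}: the value that an agent secures by splitting the goods into $n$ bundles and keeping the worst one.
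It may be impossible to give all agents their shares at once~\cite{KPW}, so the literature considers fractions of the share, or shares defined with more than $n$ bundles.

Bei, Liu, Lu and Wang~\cite{BLLW} asked how the guarantee improves when the resources also include a divisible good, or \emph{cake}.
For additive valuations, they showed that if every agent values the cake at $\kappa$ times her share or more, then everyone can receive a fraction $\min\{1,\frac12+\frac{\kappa}{2(n-1)}\}$ of it.

The additive case with many agents has since become much clearer.
Ezra and Garbuz~\cite{EGall} showed that $n+O(\sqrt{n\log n})$ bundles suffice to make the share attainable, and Feige and Grinberg~\cite{FGred} reduced this to $n+O(\log^2 n)$.
Feige and Grinberg~\cite{FGlarge}, and independently Lin et al.~\cite{Lin}, then proved that the best multiplicative guarantee tends to $1$, even without cake.

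Additivity is a strong assumption, however.
A student cannot attend two courses that meet at the same time, and a firm values workers through the positions they can fill.
The classical model for such preferences is \emph{gross substitutes (GS)}~\cite{KC}.
It includes additive valuations under agent-specific matroid constraints, assignment valuations, and separable concave valuations.
To our knowledge, the best MMS guarantees for general GS valuations are the constants inherited from submodular valuations, and for these three subclasses the best known guarantee is $1/2$.
A basic tool of the additive theory, the reduction to instances in which all agents rank the goods identically~\cite{BL}, is unavailable.

This leads to the following questions.
\begin{enumerate}
\item Can GS agents in a large market come arbitrarily close to their maximin shares?
\item How much cake does this require?
\item Does the answer extend beyond gross substitutes?
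\end{enumerate}

\subsection{Our Results}

In Section~\ref{sec:limits}, we record two limits.
Without cake, the MMS guarantee for GS valuations is at most $2/3$ for every even $n$, so the theorem of~\cite{FGlarge,Lin} does not extend as stated.
For submodular valuations the failure is more serious.
A constant fraction of the agents can be forced to lose a constant fraction of their shares, and a small linear amount of cake does not repair this.

Section~\ref{sec:main} contains the main result.
For every $\eps>0$ and all large $n$, every GS instance has an allocation that gives all but $\eps n$ agents a $1-\eps$ fraction of their shares.
The threshold on $n$ does not depend on the number of goods.
With mixed goods, it follows that a cake worth $\eps n$ shares yields a $(1-\eps)$-MMS allocation for all agents.
For this amount of cake, the formula of~\cite{BLLW} gives about $(1+\eps)/2$ and requires additivity.
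Thus an arbitrarily small proportion of cake moves the limiting guarantee for GS valuations from at most $2/3$ to exactly $1$.
We also obtain two guarantees for all agents without any cake, one up to a single good and one with $(1+\eps)n$ bundles.

In Section~\ref{sec:exact}, we remove the multiplicative loss when agents want boundedly many goods, as in course allocation, or when there are $O(n)$ goods.
In these cases a $1$-out-of-$(1+o(1))n$ MMS allocation exists.

The main new observation is that a GS agent with many good bundles can recombine their large goods almost freely.
This turns a request for a particular bundle into separate requests for single goods, which can be served by matroid intersection.
Our results concern existence, and the thresholds on $n$ that we obtain are very large.
For additive valuations they do not improve on the work cited above.

\subsection{Further Related Work}

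For additive valuations and arbitrary $n$, Huang and Zhou~\cite{HZ} guarantee $7/9$ of the share, and more than $20/21$ is impossible~\cite{EGimp}.
For large $n$, a loss of $\Omega(1/\log n)$ is unavoidable~\cite{FGlb}.

For submodular valuations, Ghodsi et al.~\cite{Ghodsi} guarantee $1/3$, and Ben Uziahu and Feige~\cite{BUF} guarantee $10/27$.
Within GS, exact MMS allocations exist for matroid rank functions~\cite{BV}.
A guarantee of $1/2$ is known for assignment valuations~\cite{KKM}, separable piecewise-linear concave valuations~\cite{CKKM}, cardinality constraints~\cite{HH} and hereditary set systems~\cite{Hummel}.
The upper bound of $2/3$ for assignment valuations is due to Kulkarni, Kulkarni and Mehta~\cite{KKM}.

Several of our tools are borrowed.
Starting from the fractional solution that spreads each agent uniformly over her MMS partition, and treating large and small goods separately, follows the additive literature; see~\cite{FGred}.
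We use rounding theorems of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} and of Kahn~\cite{Kahn}.
The greedy argument in Lemma~\ref{lem:reserve} is in the style of~\cite{LLN,BUF}.
Passing through a homogeneous cake and then applying weighted proportional division is an idea of~\cite{BLLW}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents, a finite set $M$ of indivisible goods, and possibly a cake $C=[0,1]$.
Agent $i$ has a monotone valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and a nonnegative integrable density on $C$.
Her utility for $S\subseteq M$ together with a piece $D\subseteq C$ is $u_i(S\cup D)=v_i(S)+u_i(D)$, where $u_i(D)$ is the integral of her density over $D$.
By monotonicity, it suffices to construct partial allocations.

\begin{definition}
The \emph{$1$-out-of-$d$ maximin share} $\MMS_i(d)$ is the maximum, over all partitions of $M\cup C$ into $d$ bundles, of the least utility of a bundle to agent $i$.
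We write $\MMS_i=\MMS_i(n)$.
An allocation is \emph{$\alpha$-MMS} if every agent $i$ has utility at least $\alpha\cdot\MMS_i$.
\end{definition}

Agents whose share is zero need nothing.
For the others, we scale utilities so that the share under discussion equals $1$.

\paragraph{Gross Substitutes}
Write $v(T\mid S)=v(S\cup T)-v(S)$, and write $A+g$ and $A-g$ for adding and removing one good.
A valuation is \emph{gross substitutes} if the following holds for all prices: for each bundle that maximizes value minus price, and each increase of some prices, there is a new maximizer containing the goods of that bundle whose prices did not change.
We use only three standard facts; see~\cite{GS,FY,MS,PL}.
\begin{itemize}
\item A GS valuation is submodular.
\item It remains GS if new goods with additive values are introduced. In particular, we may freely add \emph{null} goods, which never change the value of a set.
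\item Whenever $|A|=|B|$ and $g\in A\setminus B$, there is $h\in B\setminus A$ with
\begin{equation}\label{eq:ex}
v(A)+v(B)\le v(A-g+h)+v(B-h+g).
\end{equation}
\end{itemize}
The function $v(\cdot\mid P)$ on the goods outside $P$ is again monotone and submodular, and satisfies~\eqref{eq:ex}.
Also, if a bundle is listed as $g_1,g_2,\dots$ with marginals $x_l=v(g_l\mid\{g_1,\dots,g_{l-1}\})$, then submodularity gives
\begin{equation}\label{eq:chain}
v(S)\ge\sum_{l:\,g_l\in S}x_l\qquad\text{for every subset $S$ of the bundle.}
\end{equation}

The next lemma says that one good can displace at most one other good.

\begin{lemma}\label{lem:displace}
Let $v$ be GS and let $S,T,Y$ be pairwise disjoint.
If $\theta\ge0$ and $v(g\mid S)\le\theta$ for all $g\in T$, then $v(T\mid S\cup Y)\ge v(T\mid S)-\theta|Y|$.
\end{lemma}
\begin{proof}
By submodularity and induction, we may assume that $Y=\{y\}$ and $T\neq\emptyset$.
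Pad $S+y$ with new null goods to the size of $S\cup T$, and apply~\eqref{eq:ex} to $y$.
For some $g\in T$,
\[
v(S+y)+v(S\cup T)\le v(S+g)+v((S\cup T)-g+y)\le v(S)+\theta+v((S\cup T)+y).\qedhere
\]
\end{proof}

\paragraph{Rounding Theorems}
The polytope of a matroid is the convex hull of the indicator vectors of its independent sets.
For a vector $a$, write $a(I)=\sum_{e\in I}a_e$.

\begin{theorem}[\cite{CVZ}]\label{thm:cvz}
Let $z$ lie in the polytopes of two matroids on the same ground set, and let $0<\gamma\le1/2$.
There is a random common independent set $I$ with $\Pr[e\in I]=(1-\gamma)z_e$ for every $e$, such that for every vector $a$ with entries in $[0,1]$ and every $\delta\in[0,1]$,
\[
\Pr[a(I)\le(1-\delta)\mu]\le\exp(-\mu\gamma\delta^2/20),\qquad\text{where }\mu=\E[a(I)].
\]
\end{theorem}

A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges with total weight at most $1$ at each vertex.

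\begin{theorem}[\cite{Kahn}]\label{thm:kahn}
For all $k$ and $\delta>0$ there is $\sigma>0$ with the following property.
Suppose that a hypergraph with edges of size at most $k$ has a fractional matching of total weight $w$, in which the edges containing any two given vertices have total weight at most $\sigma$.
Then it has a matching of size at least $(1-\delta)w$.
\end{theorem}

\section{Limits on the MMS Approximation Guarantee}\label{sec:limits}

\subsection{Many Agents Are Not Enough}

As noted above, the bound of $2/3$ is known~\cite{KKM}.
We give a short example because it matters here that the bound persists for large $n$.

\begin{proposition}\label{prop:twothirds}
For every even $n$, there is a GS instance without cake that has no $\alpha$-MMS allocation for any $\alpha>2/3$.
\end{proposition}
\begin{proof}
There are $n/2$ goods of each of four kinds $a,b,c,d$.
Kinds $a$ and $d$ have weight $2$, and kinds $b$ and $c$ have weight $1$.
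Each of the first $n-1$ agents adds the weight of her best good of kind $a$ or $c$ to that of her best good of kind $b$ or $d$.
The last agent does the same with the categories $\{a,b\}$ and $\{c,d\}$.
These are weighted matroid rank functions, and every share equals $3$.

If everyone receives more than $2$, then everyone holds exactly one good of weight $2$ and one of weight $1$.
The first $n-1$ agents hold $\{a,b\}$ or $\{c,d\}$, and the last holds $\{a,c\}$ or $\{b,d\}$.
All goods are used, but the numbers of goods of kinds $a$ and $b$ in use differ.
This is a contradiction.
\end{proof}

\subsection{A Small Share of Cake Is Not Enough Beyond Gross Substitutes}

\begin{proposition}\label{prop:submod}
There is $c>0$ such that, for every even $n$, some submodular instance has the following properties.
All shares equal $1$, every good is worth $1/n$, and every allocation leaves at least $n/5$ agents below $1-c$.
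Moreover, one can add a cake worth at least $cn\cdot\MMS_i$ to every agent $i$ so that the resulting instance has no $(1-c)$-MMS allocation.
\end{proposition}
\begin{proof}
The goods are the cells of an $n\times n$ grid.
For half of the agents a \emph{line} is a row, and for the other half it is a column.
An agent values $S$ at $1-\prod_\ell(1-|S\cap\ell|/n)$, where $\ell$ ranges over her lines.
This function is monotone and submodular, and her share is $1$.

Suppose that $a$ row agents and $b$ column agents each own more than $9/10$ of one of their lines.
Each of the $ab$ crossing cells is missed by one of its two agents, so $ab\le(a+b)n/10$ and $\min\{a,b\}\le n/5$.
At most $n/10$ agents own more than $10n$ goods.
Hence at least $n/2-n/5-n/10=n/5$ agents own at most $10n$ goods and at most $9/10$ of each of their lines.
Since $1-x\ge e^{-3x}$ on $[0,9/10]$, their values are at most $1-20c$, where $c=e^{-30}/20$.

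Now add a homogeneous cake worth $2cn$ to everyone.
All shares then lie in $[1,2]$, and one of these $n/5$ agents receives cake worth at most $10c$.
\end{proof}

\section{Constructing Approximate MMS Allocations}\label{sec:main}

We now show that GS valuations escape the second obstacle entirely, and that the first is easily overcome.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that every instance with $n\ge n_0$ agents, GS valuations and no cake admits each of the following.
\begin{enumerate}[label=(\alph*)]
\item An allocation in which all but at most $\eps n$ agents $i$ receive at least $(1-\eps)\MMS_i$.
\item An allocation in which every agent $i$ receives at least $(1-\eps)\MMS_i(\lceil(1+\eps)n\rceil)$.
\item An allocation in which every agent $i$ receives at least $(1-\eps)\MMS_i-\max_{g\in M}v_i(\{g\})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mixed}
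For every $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$.
If the valuations for the indivisible goods are GS and $u_i(C)\ge\eps n\cdot\MMS_i$ for every agent $i$, then a $(1-\eps)$-MMS allocation exists.
\end{theorem}

By Proposition~\ref{prop:submod}, each of these four statements fails for submodular valuations.
For (b), keep only $\lceil 9n/10\rceil$ of the agents in that instance.

Both theorems follow from one proposition, which immediately gives Theorem~\ref{thm:main}(a).

\begin{proposition}\label{prop:core}
For every $\eta\in(0,1/7)$ there is $n_0$ such that the following holds for $n\ge n_0$.
Suppose that there are at most $n$ agents, all with GS valuations, and that each has $n$ pairwise disjoint bundles worth at least $1$ to her.
Then some allocation gives value at least $1-7\eta$ to all but at most $7\eta n$ of them.
\end{proposition}

If every agent simply chose one of her bundles at random, each good would be requested about once on average, but a constant fraction of the requests could collide.
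We therefore let each agent spread her request over $R$ bundles, where $R$ is a large constant.
The load on each good is then concentrated.
The difficulty is to round these spread requests without losing value.
The proof has the following steps.
\begin{description}
\item[Section~\ref{sec:large}:] The large goods of many bundles can be sorted into slots so that any choice of one good per slot is nearly as good as the original bundles.
\item[Section~\ref{sec:small}:] For small goods, the valuation is bounded below by an affine function on the independent sets of a matroid.
\item[Section~\ref{sec:alloc}:] We combine both kinds of request in one matroid intersection problem, proving Proposition~\ref{prop:core}.
\item[Sections~\ref{sec:cake} and~\ref{sec:reserve}:] We serve the remaining agents with cake, or with a random reserve of goods.
\end{description}

\subsection{Large Goods}\label{sec:large}

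A \emph{box} is a tuple $(X_1,\dots,X_k)$ of disjoint sets, called \emph{slots}, of $R$ goods each.
A \emph{transversal} of the box takes one good from each slot.

\begin{lemma}\label{lem:box}
For all $k,R$ and $\eta>0$ there are integers $N$ and $N'$, with $N'$ a positive multiple of $R$, such that the following holds.
Let $v$ be GS, and consider $N$ pairwise disjoint ordered $k$-tuples of goods, each good being worth at most $1$.
Then there are a subfamily $\mathcal F$ of $N'$ tuples and at least $(1-\eta)N'/R$ pairwise disjoint boxes, made of goods of $\mathcal F$, all of whose transversals are worth at least $\max_{H\in\mathcal F}v(H)-2\eta$.
\end{lemma}
\begin{proof}
Choose a multiple $N'$ of $R$ with $N'\ge k^2R^k/\eta$.
Every set of $k$ of the goods has value in $[0,k]$.
By the pigeonhole principle and Ramsey's theorem for $k$-subsets, if $N$ is large enough, there is a subfamily $\mathcal F$ of size $N'$ with two properties.
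\begin{itemize}
\item The values of its tuples differ by at most $\eta$.
\item For each $l$, let $Y_l$ be the set of $l$-th goods of its tuples. Then the values of any two $k$-subsets of $Y_l$ differ by at most $\eta/k$.
\end{itemize}

Let $A$ contain exactly one good from each of $Y_1,\dots,Y_k$, and let $g$ be its good in $Y_l$.
We claim that fewer than $k$ goods $h\in Y_l$ satisfy $v(A-g+h)<v(A)-\eta/k$.
Otherwise, let $G$ consist of $k$ such goods.
It is disjoint from $A$, so~\eqref{eq:ex} gives $h\in G$ with
\[
v(A-g+h)\ge v(A)+v(G)-v(G-h+g)\ge v(A)-\eta/k,
\]
a contradiction.

Start from a fixed tuple of $\mathcal F$, and replace its goods one at a time by independent uniform elements of $Y_1,\dots,Y_k$.
By the claim, the total loss is at most $\eta$, except with probability at most $k^2/N'$.
So a uniform element of $Y_1\times\dots\times Y_k$ is worth at least $\max_{H\in\mathcal F}v(H)-2\eta$, except with this probability.

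Finally, order each $Y_l$ uniformly and independently at random, and cut it into $N'/R$ slots of size $R$.
The $j$-th slots form the $j$-th box.
Each box has a transversal below the required value with probability at most $R^kk^2/N'\le\eta$.
Hence, for some outcome, at least a $1-\eta$ fraction of the boxes have none.
\end{proof}

\subsection{Small Goods}\label{sec:small}

\begin{lemma}\label{lem:linear}
Let $w$ be a monotone submodular function on a finite set $E$ that satisfies~\eqref{eq:ex}, with $w(\emptyset)=0$ and $w(\{g\})\le\theta$ for all $g$.
Let $B$ be a random $r$-subset of $E$, and let $z_g=\Pr[g\in B]$.
Then there are a matroid on $E$ whose polytope contains $z$, and a vector $a\in[0,2\theta]^E$, such that every independent set $I$ satisfies
\[
w(I)\ge\E[w(B)]+a(I)-a\cdot z.
\]
\end{lemma}
\begin{proof}
Among distributions on $r$-sets with marginals $z$, take one with the largest expected value $\widehat w\ge\E[w(B)]$.
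By linear programming duality, there is a vector $p$ such that this distribution is supported on $r$-sets maximizing $w(\cdot)-p(\cdot)$ among all $r$-sets.
By~\eqref{eq:ex}, these maximizers are the bases of a matroid, whose polytope therefore contains $z$.

If two elements $g,h$ lie in the same connected component of the matroid, they lie on a common circuit.
Hence there are bases of the form $B'$ and $B'-g+h$, and $|p_g-p_h|=|w(B')-w(B'-g+h)|\le\theta$.
All bases contain the same number of elements from a given component.
Subtracting a constant from $p$ on each component, we may thus assume that $p\in[0,\theta]^E$ and that $w(B')-p(B')$ has the same value $U$ on all bases.
Taking expectations gives $\widehat w=U+p\cdot z$.

Extend an independent set $I$ to a base $B'$.
Then
\[
w(I)\ge w(B')-\theta(r-|I|)\ge U+p(I)+\theta|I|-\theta r.
\]
Since $\sum_g z_g=r$, the vector $a_g=p_g+\theta$ has the required property.
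\end{proof}

Lemma~\ref{lem:linear} is useful only when $\theta r$ is bounded.
A bundle may contain goods of arbitrarily many different magnitudes, so we will cut it into blocks and use the lemma once per block.
Lemma~\ref{lem:displace} will show that suitable blocks hardly interact.

\subsection{Serving Almost All Agents}\label{sec:alloc}

We now prove Proposition~\ref{prop:core}.
For each integer $k\ge1$, define in turn
\[
R=\left\lceil\frac{16k^2}{\eta^4}\right\rceil,\qquad
L=\left\lceil\frac{8R^2}{\eta}\right\rceil,\qquad
W=2^{L+1},\qquad
\gamma=\frac{\eta}{kW}.
\]
Choose an integer $K\ge k$ with
\begin{equation}\label{eq:K}
\exp\left(-\frac{\gamma\eta^2K}{80RW}\right)\le\eta,
\end{equation}
and let $k^+=2^LK$.
All these numbers depend only on $k$ and $\eta$.

\paragraph{Phase 1: Separate Large and Small Goods}
Call a bundle of an agent \emph{trivial} if it contains a good worth at least $1$ to her.
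For every other bundle, list its goods greedily, always taking one with the largest marginal value.
Stop as soon as the value reaches $1$, and discard the rest of the bundle.
The marginals satisfy $x_1\ge x_2\ge\cdots$ and $1\le\sum_l x_l<2$.
Given the first $l$ goods, each later good has marginal value at most $x_l$.
Extend the list as far as needed with null goods that appear in no other list.

Let $k_1=1$ and $k_{s+1}=k_s^+$.
A bundle satisfies $\sum_{k_s<l\le k_{s+1}}x_l>\eta$ for fewer than $2/\eta$ values of $s$.
Hence, for some $s\le\lceil2/\eta^2\rceil$, at most $\eta n^2$ of the bundles of all agents satisfy this inequality.
Fix $k=k_s$ and the associated constants, and discard those bundles.
The \emph{head} of a remaining nontrivial bundle consists of its first $k$ goods.

\paragraph{Phase 2: Form Packs}
Consider one agent, with valuation $v$.
Apply Lemma~\ref{lem:box} to the heads of $N$ of her remaining nontrivial bundles.
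Attach to each resulting box $R$ of the bundles whose heads are in $\mathcal F$, using each bundle at most once.
A box with its attached bundles is called a \emph{pack}.
Remove the $N'$ bundles of $\mathcal F$, and repeat until fewer than $N$ bundles remain.
Also divide her trivial bundles into groups of $R$, discarding fewer than $R$ of them.
Each such group gives a pack with a single slot, formed by one good worth at least $1$ from each bundle.

If agent $i$ has $p_i$ packs, then $Rp_i\le n$.
Moreover, for $n$ sufficiently large in terms of $\eta$,
\begin{equation}\label{eq:packs}
\sum_i\left(1-\frac{Rp_i}{n}\right)\le\eta n+\eta n+N+R\le3\eta n.
\end{equation}

Fix a nontrivial pack with bundles $B_1,\dots,B_R$, and let $x_{t,l}$ be the $l$-th marginal of $B_t$.
The sequence $\theta(l)=\sum_t x_{t,l}$ is nonincreasing and has sum at most $2R$.
For even $c$ we have $c\,\theta(c)\le2\sum_{c/2<l\le c}\theta(l)$.
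Summing over $c=2K,4K,8K,\dots$ gives a total of at most $4R$.
So there is $e\in\{1,\dots,L\}$ such that the numbers $c_j=2^{e+jL}K$ and $\theta_j=\theta(c_j)$, for $j\ge0$, satisfy
\begin{equation}\label{eq:cuts}
\sum_j c_j\theta_j\le\frac{4R}{L}.
\end{equation}
Note that $k\le c_0\le k^+$, and that $\theta_j\le\theta_0\le2R/K$.

Let the \emph{block} $T_{t,j}$ consist of the goods in positions $c_j+1,\dots,c_{j+1}$ of $B_t$.
We consider only the finitely many $j$ for which some block contains an original good.
Let $P_j$ consist of the goods of the box and the first $c_j$ goods of each of $B_1,\dots,B_R$.
Then $|P_j|\le2Rc_j$.
Define
\[
w_j=v(\cdot\mid P_j)\qquad\text{on } E_j=T_{1,j}\cup\dots\cup T_{R,j}.
\]
Every good of $E_j$ has $w_j$-value at most $\theta_j$.
Apply Lemma~\ref{lem:displace} with $S$ equal to the first $c_j$ goods of $B_t$, $T=T_{t,j}$ and $Y=P_j\setminus S$.
Summing over $j$ and using~\eqref{eq:cuts}, we obtain
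\[
\sum_j w_j(T_{t,j})\ge\sum_{l>c_0}x_{t,l}-2R\sum_jc_j\theta_j\ge\sum_{l>c_0}x_{t,l}-\eta.
\]
By Phase~1, the last sum over $l$ is at least $1-\eta$ minus the value of the head of $B_t$.
Together with Lemma~\ref{lem:box}, this shows that every transversal $H$ of the box satisfies
\begin{equation}\label{eq:packvalue}
v(H)+\frac1R\sum_{t,j}w_j(T_{t,j})\ge1-4\eta.
\end{equation}
Furthermore, $H$ and all $E_{j'}$ with $j'<j$ are contained in $P_j$.
By submodularity, any sets $I_j\subseteq E_j$ therefore satisfy
\begin{equation}\label{eq:add}
v\Bigl(H\cup\bigcup_jI_j\Bigr)\ge v(H)+\sum_jw_j(I_j).
\end{equation}

A pack \emph{uses} the goods in its slots and its blocks.
Each good is used by at most one pack of each agent.

\paragraph{Phase 3: Sample and Scale}
Independently of the others, each agent selects at most one pack, each of her packs being selected with probability $R/n$.
By~\eqref{eq:packs}, at most $3\eta n$ agents select nothing, in expectation.
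Let $\ell_g$ be $1/R$ times the number of selected packs that use $g$, and let $\varphi_g=1/\max\{1,\ell_g\}$.

Condition on the pack selected by one agent, and let $g$ be a good that it uses.
The number of other selected packs using $g$ has mean and variance at most $R$.
Hence
\begin{equation}\label{eq:phi}
\E[1-\varphi_g]\le\E[\max\{0,\ell_g-1\}]\le\frac1R+\frac1{\sqrt R}\le\frac{2}{\sqrt R}\le\frac{\eta^2}{2k}.
\end{equation}

Now fix all selections.
Each agent requests the amount $\varphi_g/R$ of every good $g$ that her pack uses.
The total amount requested of $g$ is $\varphi_g\ell_g\le1$.
We describe her request by a direct sum of matroids.
For each slot, take the uniform matroid of rank one on its goods.

For each $j$, form a random set as follows.
Choose $t$ uniformly, keep each $g\in T_{t,j}$ with probability $\varphi_g$, and otherwise replace it by a new null good assigned to this agent and this $g$.
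The set has size $c_{j+1}-c_j$, and it contains each $g\in E_j$ with probability $\varphi_g/R$.
Apply Lemma~\ref{lem:linear} to this random set and $w_j$, and use the resulting matroid and coefficients.
The new null goods are requested in amounts equal to their marginal probabilities.

Let $x_g$ be the marginal of $g$ in its list from Phase~1.
The marginal of $g$ under $w_j$, along the list $T_{t,j}$, is at most $x_g$.
By~\eqref{eq:chain}, the expected values of the random sets thus sum to at least
\[
\frac1R\sum_{t,j}w_j(T_{t,j})-\Delta,\qquad\text{where }\Delta=\frac1R\sum_j\sum_{g\in E_j}(1-\varphi_g)x_g.
\]
Over the selections of the other agents, \eqref{eq:phi} gives $\E[\Delta]\le\eta^2$.
So $\Delta\le\eta$, except with probability at most $\eta$.

\paragraph{Phase 4: Round}
Let $z$ be the vector of all requests, indexed by pairs of an agent and a good.
It lies in the polytope of the direct sum of all the matroids above.
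It also lies in the polytope of the partition matroid that allows each good to be used once.
Theorem~\ref{thm:cvz} produces a random common independent set $I$, which is an allocation.

Consider an agent who selected a pack.
Her slot $X$ is filled with probability $(1-\gamma)\sum_{g\in X}\varphi_g/R$.
Averaging over the selections of the others and using~\eqref{eq:phi}, all her slots are filled except with probability at most $k\gamma+\eta^2/2\le2\eta$.
For a trivial pack, this gives her value at least $1$.

For a nontrivial pack, let $a$ combine the coefficient vectors of her blocks, with zeros on all other elements.
Its entries lie in $[0,4R/K]$, and~\eqref{eq:cuts} gives
\[
a\cdot z\le\sum_j2\theta_jc_{j+1}=W\sum_jc_j\theta_j\le W.
\]
Thus $\E[a(I)]=(1-\gamma)\,a\cdot z\ge a\cdot z-\eta$.
We claim that $a(I)\ge\E[a(I)]-\eta$, except with probability at most $\eta$.
This is immediate if $\E[a(I)]\le\eta$.
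Otherwise, apply Theorem~\ref{thm:cvz} to $Ka/(4R)$ with $\delta=\eta/\E[a(I)]$, and use $\E[a(I)]\le W$ and~\eqref{eq:K}.

Except with probability at most $4\eta$, she therefore receives a transversal $H$, and both $\Delta\le\eta$ and $a(I)\ge a\cdot z-2\eta$ hold.
By~\eqref{eq:add}, Lemma~\ref{lem:linear} and~\eqref{eq:packvalue}, her value is then at least
\[
v(H)+\frac1R\sum_{t,j}w_j(T_{t,j})-\Delta+a(I)-a\cdot z\ge1-7\eta.
\]
The expected number of agents below $1-7\eta$ is at most $3\eta n+4\eta n$.
Some outcome is at least as good as this expectation, and deleting the null goods completes the proof of Proposition~\ref{prop:core}.\qed

\subsection{Adding the Cake}\label{sec:cake}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Assume that $\eps<1$.
First replace $C$ by a homogeneous cake with the same total value to each agent.
This does not change any share.
Set aside a fraction $\eps/2$ of it, and cut the rest into $J$ equal indivisible crumbs, with $J$ so large that a crumb is worth at most $\eps/4$ to everyone.
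The valuations for the goods and crumbs together are GS.

If a bundle of an agent's MMS partition contains a fraction $y$ of the cake, give it $\lfloor Jy\rfloor$ crumbs instead.
This produces $n$ disjoint bundles, each worth at least $(1-\eps/2)-\eps/4$ to her.
Apply Proposition~\ref{prop:core}, after rescaling, with $7\eta=\eps^2/4$.
All but at most $\eps^2n/4$ agents receive at least $1-\eps$.
Give each remaining agent a fraction $1/(\eps n)$ of the cake, which is worth at least $1$ to her.
The part set aside suffices for this.

Each agent $i$ now holds a fraction $y_i$ of the homogeneous cake, with $\sum_iy_i\le1$.
A weighted proportional division of $C$ gives every agent $i$ a piece worth at least $y_i\,u_i(C)$; see~\cite{CF}.
\end{proof}

\subsection{Serving All Agents Without Cake}\label{sec:reserve}

When there is no cake, a random sample of the goods can play its role.
Let $Q$ contain each good independently with probability $\rho$.
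Write $f_i=\min\{v_i,1\}$, which is monotone and submodular.

\begin{lemma}\label{lem:reserve}
Fix $\eps,\rho\in(0,1)$, and let $c=\eps/(4\ln(4/\eps))$.
Suppose that each of at most $n$ agents has $n$ disjoint bundles worth at least $1$.
With probability tending to $1$ as $n\to\infty$, every set of at most $c\rho n$ agents can divide $Q$ so that each receives at least $1-2\eps$.
\end{lemma}
\begin{proof}
Let $B$ be one of the bundles of agent $i$, and let $S$ be a fixed set disjoint from $B$.
By~\eqref{eq:chain}, adding $B\cap Q$ to $S$ increases $f_i$ by at least $\rho(1-f_i(S))$ in expectation.
Let $b=\lceil\ln(4/\eps)/\rho\rceil$.
The intersection of $Q$ with a union of $b$ of her bundles has expected $f_i$-value at least $1-(1-\rho)^b\ge1-\eps/4$.
It is therefore worth at least $1-\eps$ with probability at least $3/4$.
Disjoint unions behave independently.
By Hoeffding's inequality and a union bound, with probability tending to $1$ every agent has at least $n/(2b)$ disjoint subsets of $Q$ worth at least $1-\eps$.

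Assume this event, and take any $n'\le c\rho n$ agents.
Allocate the goods of $Q$ one at a time, each to an agent among them whose marginal $f_i$-value for it is largest.
Let $p_g$ be that marginal, and let $A_i$ be the final bundle of agent $i$.
Then $p(Q)=\sum_if_i(A_i)\le n'$, and $f_i(g\mid A_i)\le p_g$ for all $g\in Q$.
One of agent $i$'s subsets $B$ has $p(B)\le2bn'/n\le\eps$.
Consequently, $f_i(A_i)\ge f_i(B)-p(B)\ge1-2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
We may assume that $\eps<1/2$.
It suffices to prove both statements with $1-2\eps$ in place of the factor $1-\eps$, since $\MMS_i(d)$ is nonincreasing in $d$.
List a bundle $B$ worth at least $1$ in any order, with $f_i$-marginals $m_g$.
These sum to $1$, and~\eqref{eq:chain} gives
\[
v_i(B\setminus Q)\ge1-m(B\cap Q).
\]

For (b), take $\rho=\eps^2/4$.
By Markov's inequality, $m(B\cap Q)>\eps$ with probability at most $\eps/4$.
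These events are independent for the $\lceil(1+\eps)n\rceil$ bundles of one agent.
With probability tending to $1$, every agent therefore has $n$ disjoint bundles in $M\setminus Q$ worth at least $1-\eps$.
Fix $Q$ for which this and the conclusion of Lemma~\ref{lem:reserve} both hold.
Apply Proposition~\ref{prop:core} to $M\setminus Q$ with $7\eta=\min\{\eps,c\rho\}$, and serve the remaining agents from $Q$.

For (c), let $\beta_i=\max_gv_i(\{g\})$.
Split $B$ into at most $J=\lceil4/\eps\rceil+1$ pieces, each of which is a single good or has total marginal at most $\eps/2$.
To do so, isolate the goods with $m_g>\eps/4$ and group the others greedily.
Call a piece \emph{hit} if its goods in $Q$ have total marginal greater than $\eps/(2J)$.
Pieces are hit independently, each with probability at most $2J\rho/\eps$.
If at most one piece is hit, then $m(B\cap Q)\le\beta_i+\eps$.
Thus $v_i(B\setminus Q)<1-\eps-\beta_i$ with probability at most $c'\rho^2$, where $c'=4J^4/\eps^2$.

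Take $\rho=c/(4c')$ and $n'=\lceil(1-c\rho/2)n\rceil$.
Since $c\rho/2=2c'\rho^2$, with probability tending to $1$ every agent $i$ has $n'$ disjoint bundles in $M\setminus Q$ worth at least $1-\eps-\beta_i$.
Again fix $Q$ for which the conclusion of Lemma~\ref{lem:reserve} also holds.
Agents with $1-\eps-\beta_i\le0$ need nothing.
Apply Proposition~\ref{prop:core}, with $n'$ in place of $n$ and $7\eta=\min\{\eps,c\rho/2\}$, to as many of the others as possible, up to $n'$.
Each served agent receives at least $(1-\eps)(1-\eps-\beta_i)\ge1-2\eps-\beta_i$.
At most $c\rho n$ agents remain, and they are served from $Q$.
\end{proof}

\section{Exact Ordinal Shares}\label{sec:exact}

Call a valuation \emph{$k$-demand} if every set has a subset of at most $k$ goods with the same value.
For such valuations, Theorem~\ref{thm:main}(b) holds without any loss in value.

\begin{theorem}\label{thm:exact}
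For all $k$ and $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$ agents with GS valuations and no cake.
If all valuations are $k$-demand, or if $|M|\le kn$, then some allocation gives every agent $i$ at least $\MMS_i(\lceil(1+\eps)n\rceil)$.
\end{theorem}

We replace Lemma~\ref{lem:box} by a lossless way to shuffle goods between bundles.
Sacrificing a few bundles separates any given pair of goods with high probability.

\begin{lemma}\label{lem:shuffle}
Let $v$ be GS, let $R\ge1$ be an integer, and consider $n$ disjoint $k$-sets worth at least $1$ each.
From their goods one can form a random family of disjoint $k$-sets, each worth at least $1$, such that
\begin{itemize}
\item the expected number of sets is at least $n-k^2R$;
\item any two distinct goods lie in a common set with probability at most $1/R$.
\end{itemize}
\end{lemma}
\begin{proof}
Order each set arbitrarily.
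In round $l=1,\dots,k$, we redistribute the goods in position $l$.
Let $A_1,\dots,A_{n'}$ be the current sets, and let $g_t$ be the $l$-th good of $A_t$.
Say that $t$ \emph{can use} $t'$ if $v(A_t-g_t+g_{t'})\ge v(A_t)$.

Let $T$ be a set of more than $k$ indices, and let $G$ be a most valuable $k$-subset of $\{g_t:t\in T\}$.
If $t\in T$ and $g_t\notin G$, then~\eqref{eq:ex} gives $g_{t'}\in G$ with
\[
v(A_t-g_t+g_{t'})\ge v(A_t)+v(G)-v(G-g_{t'}+g_t)\ge v(A_t).
\]
Remove the indices of $G$ and repeat, $R$ times in all.
This shows that, in \emph{every} set $T$ of indices, all but at most $kR$ members can use at least $R$ members of $T$.

Build a flow network on a left and a right copy of the indices.
It has unit arcs from the source to the left copy and from the right copy to the sink, and an arc of capacity $1/R$ from $t$ to $t'$ whenever $t$ can use $t'$.
Consider a cut whose source side contains the left indices $T$ and the right indices $U$.
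By the preceding paragraph applied to $T\setminus U$, its capacity is at least
\[
(n'-|T|)+|U|+(|T\setminus U|-kR)\ge n'-kR.
\]
A maximum flow is thus a fractional bipartite matching of size at least $n'-kR$, with all entries at most $1/R$.
Sample a matching with these marginals.
If $t$ is matched to $t'$, replace $g_t$ by $g_{t'}$ in $A_t$.
Discard the sets whose left indices are unmatched.

Values never decrease, and each round discards at most $kR$ sets in expectation.
Goods in the same position never lie in a common set.
Goods in positions $l<l'$ end up together only if round $l'$ gives the second good to the set holding the first.
Conditionally on the earlier rounds, this has probability at most $1/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $|M|\le kn$, then at most $\eps n/2$ bundles of a partition contain more than $2k/\eps$ goods.
After renaming $k$ and $\eps$, we may assume in both cases that $\eps<1$ and that each agent has at least $(1+\eps)n$ disjoint bundles, each containing at most $k$ goods and worth at least $1$.

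Let $Q$ contain each good independently with probability $\rho=\eps/(4k)$.
A bundle meets $Q$ with probability at most $\eps/4$, and lies inside $Q$ with probability at least $\rho^k$.
For large $n$, we can therefore fix $Q$ so that every agent has $n$ bundles disjoint from $Q$ and at least $\rho^kn/2$ bundles inside $Q$.

Let $\delta=\rho^k/(4k)$, take $\sigma$ from Theorem~\ref{thm:kahn} for edge size $k+1$, and let $R=\lceil1/\sigma\rceil$.
For each agent $i$, pad her $n$ bundles outside $Q$ to size $k$ with new null goods, and apply Lemma~\ref{lem:shuffle}.
Form a hypergraph whose vertices are the agents and the goods.
Give the edge $\{i\}\cup A$ weight $1/n$ times the probability that $A$ belongs to agent $i$'s random family.

These weights form a fractional matching of total weight at least $n-k^2R$.
The weight through two goods is at most $1/R$, the weight through an agent and a good is at most $1/n$, and no edge contains two agents.
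For large $n$, Theorem~\ref{thm:kahn} gives a matching that serves all but at most $2\delta n$ agents.

The remaining agents take turns choosing one of their bundles inside $Q$.
Before each turn, fewer than $2\delta nk=\rho^kn/2$ goods of $Q$ have been taken.
Hence one of the current agent's disjoint bundles is still intact.
\end{proof}

\section{Conclusion and Future Work}

With gross substitutes valuations and many agents, almost everyone can receive almost her full maximin share.
The few agents who remain can be served with an arbitrarily small proportion of cake.
Some such relaxation is necessary, and the conclusion does not extend to submodular valuations.

The main quantitative question is whether the number of exceptional agents in Theorem~\ref{thm:main}(a) can be bounded in terms of $\eps$ alone.
If so, a cake worth a constant number of shares would suffice in Theorem~\ref{thm:mixed}.
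Our proof applies Ramsey's theorem at iterated scales and gives no useful rate.
We also do not know whether Theorem~\ref{thm:exact} holds for bundles of unbounded size.
Finally, it remains open whether $2/3$ is the optimal MMS guarantee for gross substitutes without cake.

\end{document}
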